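# Shrinking points at all Farey levels near a shrinking point of a piecewise-linear map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a shrinking point of a continuous piecewise-linear map of $\mathbb R^N$, Simpson located the mode-locking regions of the first Farey level and found candidates for their shrinking points. He left open whether the candidates are admissible. We extend the location theorem to all Farey levels, uniformly in the period, and give a finite admissibility test that is sharp up to equality cases. When two consecutive integers pass the test, we determine the dynamics on an attracting invariant circle throughout a wedge of parameters. Every rational tongue in the wedge is a string of sausages, and we count and locate all its shrinking points. The test is verified by hand for Simpson's main example.

## 1. Setting and results

### Setting

Let $s(x)=x_1$ and
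$$f(x)=\begin{cases}A_Lx+B,&s(x)\le0,\\ A_Rx+B,&s(x)\ge0,\end{cases}\qquad x\in\mathbb R^N .$$
Here $A_L=A_R$ on $\ker s$, and the coefficients are $C^2$ functions of $\xi\in\mathbb R^2$.

A word $\mathcal U$ in the letters $L,R$ defines a composition of the affine pieces, with matrix $M_{\mathcal U}$. A $\mathcal U$-*cycle* is a periodic sequence generated by these pieces in this order. It is *admissible* if each point lies in the closed half-space named by its letter. We write $\mathcal U^{\bar i}$ for $\mathcal U$ with letter $i$ flipped.

For coprime $m,n$, letter $i$ of $\mathcal F[\ell,m,n]$ is $L$ exactly when $im\bmod n<\ell$. Fix $\mathcal S=\mathcal F[\ell,m,n]$ with $2\le\ell\le n-2$, and put $d=m^{-1}\bmod n$ and $e=\ell d\bmod n$. Following [1], $\xi^*$ is an $\mathcal S$-*shrinking point* if:

- the numbers $s(\operatorname{adj}(I-A_L)B)$, $a=\det(I-M_{\mathcal S^{\bar0}})$ and $b=\det(I-M_{\mathcal S^{\bar e}})$ are nonzero;
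- the $\mathcal S^{\bar0}$-cycle $(y_i)$ is admissible, and $t_i=s(y_i)$ vanishes exactly for $i=0,e$.

Then $(y_i)$ and $(y_{i+d})$ are both admissible $\mathcal S$-cycles, so $M_{\mathcal S}$ has eigenvalue $1$. Let $\rho_2,\dots,\rho_N$ be its other eigenvalues, and put $\sigma=\max|\rho_i|$ and $c=\prod(1-\rho_i)$. For $\xi$ near $\xi^*$, let $\eta,\nu$ be the values of $s$ at points $0$ and $e$ of the $\mathcal S^{\bar0}$-cycle.

Call the shrinking point *regular* if $\sigma<1$ and $(\eta,\nu)$ are local coordinates. These are the hypotheses of [1], and **we assume them throughout**. They give $c>0$. As in [1], put
$$\eta=\Big|\frac{ct_d}{a}\Big|r\cos\theta,\qquad \nu=\Big|\frac{ct_{e-d}}{a}\Big|r\sin\theta,\qquad \Gamma(\theta)=\frac{\log|\cot\theta|}{|\cos\theta|-|\sin\theta|}.$$
Removable singularities are always filled in by continuity. We work in $\mathcal N=\{0<r<r_0,\ |\sin2\theta|\ge\delta\}$.

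Define the integers $n^+=n-d$, $m^+=(1+mn^+)/n$ and $\ell^+=(e+\ell n^+)/n$. For a large rational $k=P/Q$ in lowest terms and a *lag* $\omega\in\frac1Q\mathbb Z$, put
$$\mathcal T(k,\omega)=\mathcal F[\tilde\ell,p,q],\qquad \tilde\ell=P\ell+Q\ell^++Q\omega,\quad p=Pm+Qm^+,\quad q=Pn+Qn^+ .$$
Its rotation number is $p/q=\rho(k)$, where $\rho(k)=(km+m^+)/(kn+n^+)$.

Every rational slightly above $m/n$ has this form. Rationals below $m/n$ follow by symmetry: $\xi^*$ is also a regular $\mathcal F[\ell,n-m,n]$-shrinking point, with the cycle restarted at $y_e$.

### Previous results

Simpson and Meiss [3] unfolded the $m/n$ tongue itself.

Simpson [1, Theorems 2.1–2.4] treated the first Farey level, $Q=1$. He placed its boundary curves within $O(k^{-2})$ of $r=\Gamma(\theta)/k$ and located *potential* shrinking points on them. He states that a practical admissibility test is not achieved there, and that higher levels are beyond the paper's scope.

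The sequel [2] constructs an attracting invariant set homotopic to a circle. It approximates the return dynamics by a skew sawtooth circle map with error $O(1/k)$. Such an approximation does not by itself give exact pinching of tongues. The later paper [4] studies itineraries on an invariant circle that is assumed to exist.

All pinch points are known for two-slope circle maps [5]; see also [6, 7]. Planar maps with a singular piece, whose dynamics is one-dimensional, are treated in [8]. I know of no earlier proof of the corresponding structure for the general map $f$.

### The test

A *block* is a word of length $n$ that agrees with $\mathcal S$ except possibly in letters $0$ and $e$. We name it by these two letters. Thus $LR=\mathcal S$, $RR=\mathcal S^{\bar0}$, $LL=\mathcal S^{\bar e}$, and $(RL)_i=\mathcal S_{i-d}$.

At $\xi^*$, let $X_L,X_R$ be the matrices of the first $e$ letters of a block, and $Y_L,Y_R$ those of the remaining letters. Put
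$$w_-=y_0-y_{-d},\quad w_+=y_d-y_0,\quad \hat w_-=y_e-y_{e-d},\quad \hat w_+=y_{e+d}-y_e .$$
Then $X_Rw_-=\hat w_-$, $Y_L\hat w_-=w_-$, $X_Lw_+=\hat w_+$ and $Y_R\hat w_+=w_+$. Also $s(w_\pm)<0<s(\hat w_\pm)$. Let $u$ be the covector fixed by $M_{\mathcal S}=Y_RX_L$ with $u(w_+)=1$.

For $\chi\in\mathbb Z$, the *pattern of lag* $\chi$ is the bi-infinite sequence of blocks in which letter $0$ of block $j$ is $L$ exactly when $j\ge0$, and letter $e$ is $R$ exactly when $j\ge\chi$. Write $X_{(j)},Y_{(j)}$ for its matrices, and define
$$w_j=w_-\ \ (j\le\min(0,\chi)),\qquad \hat w_j=X_{(j)}w_j,\qquad w_{j+1}=Y_{(j)}\hat w_j. \tag{1}$$
Put $K_\chi=u(w_{\max(0,\chi)})$. Define $S_j$ and $\hat S_j$ by
$$S_0=\hat S_\chi=0,\qquad S_{j+1}-S_j=s(w_j),\qquad \hat S_{j+1}-\hat S_j=s(\hat w_j).$$

We say that $\chi$ **passes the test** if $K_\chi>0$ and
$$jS_j<0\quad(j\ne0),\qquad (j-\chi)\hat S_j>0\quad(j\ne\chi). \tag{2}$$

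The test is finite. The inequalities for $j<\min(0,\chi)$ follow from the others. For large $j$ they hold automatically, because $w_j\to K_\chi w_+$ at a computable geometric rate. In the notation of [1], $K_\chi$ is a positive multiple of $\kappa_\chi^+$.

For $\omega=\chi+v$ with $0\le v<1$, write $K_\omega=K_\chi^{1-v}K_{\chi+1}^{v}$.

### New results

**All constants below are independent of $Q$.**

**Theorem A (location).** Given $\delta,\omega_0>0$, there are $r_0,k_0$ with the following property. If $k\ge k_0$, $|\omega|\le\omega_0$, and $f$ has an admissible $\mathcal T(k,\omega)$-cycle at $\xi\in\mathcal N$, then
$$a\eta<0<a\nu,\qquad r=\Gamma(\theta)/k+O(k^{-2}).$$

**Theorem B (shrinking points).**

1. Let $\chi_1\le\chi_2$ be integers, and suppose every integer in $[\chi_1,\chi_2]$ passes the test. For each small $\delta$ there are $r_0,k_0$ such that, for every rational $k=P/Q\ge k_0$ and every $\omega\in[\chi_1,\chi_2]\cap\frac1Q\mathbb Z$, the set $\mathcal N$ contains exactly one $\mathcal T(k,\omega)$-shrinking point. It is regular and satisfies
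$$|\cot\theta|=K_\omega+O(1/k),\qquad r=\Gamma(\theta)/k+O(k^{-2}).$$
2. Conversely, fix $\chi\in\mathbb Z$ and $\delta>0$, and let $r_0$ be small. If $\mathcal N$ contains $\mathcal T(k,\chi)$-shrinking points for infinitely many integers $k$, then $K_\chi>0$ and (2) holds with non-strict inequalities.

In §2 we define coordinates $T=\Gamma(\theta)/r+O(1)$ and $K=|\cot\theta|+O(r)$ on the part of $\mathcal N$ where $a\eta<0<a\nu$. Let $\mathcal I$ be the closed interval with endpoints $K_{\chi_1},K_{\chi_2}$.

**Theorem C (dynamics).** Under the hypothesis of Theorem B(1) there is a parameter set $\mathcal W$ with the following properties. It contains all the shrinking points of Theorem B(1). It also contains every $(T,K)$ with $T\ge T_0$ and $K\in\mathcal I$ at distance at least $C/T$ from the ends of $\mathcal I$.

1. For $\xi\in\mathcal W$, $f$ has an asymptotically stable invariant Lipschitz Jordan curve $\mathcal C$. It meets $s=0$ exactly twice. On it, $f$ is an orientation-preserving homeomorphism with rotation number
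$$\frac mn+\frac{r}{n^2\Gamma(\theta)}+O(r^2).$$
2. For each real $k\ge k_0$ there are uniformly Lipschitz functions $T_k^\pm(K)=k+O(1)$ such that, in $\mathcal W$, the rotation number is $\rho(k)$ exactly when $T_k^-(K)\le T\le T_k^+(K)$.
3. If $k$ is irrational, then $T_k^-=T_k^+$ and $f|_{\mathcal C}$ is conjugate to a rotation.
4. If $k=P/Q$, the tongue has zero width at exactly $Q(\chi_2-\chi_1)+1$ points of $\mathcal W$, namely those of Theorem B(1). Wherever $T_k^-<T<T_k^+$ in $\mathcal W$, the circle carries exactly two periodic orbits, and one of them is attracting.

Suppose $\chi_1<\chi_2$. Counting the triples $(P,Q,\omega)$ shows that every neighbourhood of $\xi^*$ contains at least a constant times $X^3$ regular shrinking points of period at most $X$, for large $X$. Thus a positive proportion of all words $\mathcal F[\tilde\ell,p,q]$ is realised. By comparison, [1] gives $O(X)$ candidates.

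The theorems do not decide equality cases of (2). Nor do they describe the dynamics outside $\mathcal W$, where the return map may fail to be invertible.

The use of a return map to a fundamental domain comes from [2]. Our time coordinates are an affine version of the Fatou coordinates used for saddle-node passages, and §4 uses Hadamard's graph transform. Linking pinch points to periodic break points follows the one-dimensional theory [5, 6, 7].

## 2. Coordinates and the limit map

Let $M$ be $Y_RX_L$, $X_LY_R$ or $X_RY_L$, with fixed vector $v=w_+$, $\hat w_+$ or $\hat w_-$ respectively. Let $v^*$ be its fixed covector with $v^*(v)=1$. Each $M$ has the spectrum of $M_{\mathcal S}$, so $\operatorname{adj}(I-M)=c\,vv^*$. If $M'=M$ on $\ker s$, the matrix determinant lemma gives
$$v^*\circ(M'-M)=-\frac{\det(I-M')}{c\,s(v)}\,s. \tag{3}$$

**Lemma 1.** If $\chi$ or $\chi+1$ passes the test, then $K_{\chi+1}-K_\chi$ is nonzero and has the sign of $a$.

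*Proof.* We indicate the lag by a superscript.

If $\chi\ge-1$, the two sequences share $\hat w_\chi$. They map it by $X_LY_R$ and $X_LY_L$ respectively, and then both use $X_LY_R$.

If $\chi\le-1$, then $w_0^{\chi+1}=w_{-1}^\chi$, while $w_0^\chi=Y_RX_Rw_{-1}^\chi$.

Hence (3) gives
$$K_{\chi+1}-K_\chi=-\frac{b\,s(\hat w_\chi)}{c\,s(\hat w_+)}\quad(\chi\ge-1),\qquad K_{\chi+1}-K_\chi=\frac{a\,s(w^\chi_{-1})}{c\,s(w_+)}\quad(\chi\le-1).$$
At $\chi=-1$ the vectors are $\hat w_-$ and $w_-$, so comparing the formulas gives $ab<0$. Finally, in the respective ranges,
$$s(\hat w_\chi)=\hat S^\chi_{\chi+1}=-\hat S^{\chi+1}_\chi,\qquad s(w^\chi_{-1})=-S^\chi_{-1}=S_1^{\chi+1}.$$
Either test makes the first quantity positive and the second negative. ∎

### Slow and fast coordinates

Let $G_-$ and $G_+$ be the affine maps of the blocks $RL$ and $LR$. Let $H$ be that of the first $n^+$ letters of $\mathcal S$. Then $HG_+=G_-H$. At $\xi^*$ we have $Hy_0=y_{-d}$ and $Hy_d=y_0$. The points $y_i$ always refer to $\xi^*$.

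Let $\lambda(\xi)$ be the eigenvalue of $M_{\mathcal S}$ near $1$. The spectral splitting of $G_-$ gives affine coordinates $(h_-,h^\perp)\in\mathbb R\times\mathbb R^{N-1}$, of class $C^2$ in $\xi$, with
$$h_-\circ G_-=\lambda h_-+\beta_-,\qquad h^\perp\circ G_-=Dh^\perp,\qquad h_-(y_0)=0,\qquad h_-(Hy_0)=-1 .$$
Fix $\sigma<\sigma_0<\sigma_1<1$ and a norm with $\|D\|\le\sigma_0$. At $\xi^*$, $h^\perp$ vanishes on the line through $y_{-d}$ and $y_0$.

Put $h_+=h_-\circ H+1$. Then
$$h_+\circ G_+=\lambda h_++\beta_+,\qquad \beta_+=\beta_-+1-\lambda .$$
At $\xi^*$ the linear part of $h_+$ is $u$.

Let $x=y_0+O(r)$ be the fixed point of the block $RR$. Then $h_+(G_+x)-h_+(x)=\beta_++O(r^2)$. We can also evaluate this difference by (3), with $M=Y_RX_L$, $M'=Y_RX_R$ and $s(x)=\eta$. The same calculation at point $e$ of the cycle uses $M=X_RY_L$ and $M'=X_RY_R$. The results are
$$\beta_+=\frac{a\eta}{ct_d}+O(r^2),\qquad \beta_-=-\frac{a\nu}{ct_{e-d}}+O(r^2). \tag{4}$$
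So $(\beta_+,\beta_-)$ are $C^2$ coordinates in parameter space.

Where both are positive, define $K$, $T$ and two time coordinates by
$$K=\frac{\beta_+}{\beta_-},\qquad \lambda^{T}=\frac1K,\qquad \tau_\pm=\frac{\log\big(1+(\lambda-1)h_\pm/\beta_\pm\big)}{\log\lambda}.$$
Equation (4) gives the asymptotics of $T$ and $K$ stated in §1. Substitution gives the exact identities
$$\tau_\pm\circ G_\pm=\tau_\pm+1,\qquad \tau_-\circ H=\tau_+-T. \tag{5}$$

From now on $K$ stays in a compact subset of $(0,\infty)$. Write $\varepsilon=\sigma_1^T$ and
$$\beta=\beta_-=\frac{1-K^{-1/T}}{K-1}.$$
This function is analytic in $(1/T,K)$ and is of order $1/T$.

### Rescaling

Use $z=(x-y_0)/\beta$ near $y_0$, and $\hat z=(x-y_e)/\beta$ near $y_e$. On bounded sets of $z$, with $T$ large, $f^n$ always follows a block. We also use $(\tau,\zeta)=(\tau_-,h^\perp/\beta)$ as coordinates for $z$.

A $C^2$ function of $\xi$ that vanishes at $\xi^*$ becomes, after division by $\beta$, a $C^1$ function of $(1/T,K)$ up to $1/T=0$. So the rescaled affine pieces and the functions $\tau_\pm$, $\zeta$, $\zeta\circ H$ are $C^1$ in $(z,1/T,K)$, and smooth in $z$.

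At $T=\infty$ we obtain the continuous *limit map*
$$\hat z=X_*z+\Pi(K,1),\qquad z'=Y_*\hat z+\hat\Pi(K,1). \tag{6}$$
The letters are chosen by the signs of $s(z)$ and $s(\hat z)$. The linear maps $\Pi,\hat\Pi:\mathbb R^2\to\mathbb R^N$ are derivatives with respect to $(\beta_+,\beta_-)$. In this limit $\tau_+=u/K$, the function $\tau$ is linear and independent of $K$, and $\partial z/\partial\tau=w_-$.

**Lemma 2.** If $\chi$ passes the test, the limit map with $K=K_\chi$ has a bi-infinite orbit $(z_j^\chi)$ following the pattern of lag $\chi$, with
$$z^\chi_{j+1}-z^\chi_j=w_j,\qquad s(z^\chi_j)=S_j,\qquad s(\hat z^\chi_j)=\hat S_j,$$
and with $\zeta(z_j^\chi)=0$ for $j\ll0$.

*Proof.* Define $z_j,\hat z_j$ by $z_0=\hat z_\chi=0$ and the increments $w_j,\hat w_j$. The matrices switch where these sequences vanish. So by (1), the vectors $\hat z_j-X_{(j)}z_j$ and $z_{j+1}-Y_{(j)}\hat z_j$ do not depend on $j$.

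Consider the linear map $\mathbb R^2\times\ker s\times\ker s\to\mathbb R^{2N}$ given by
$$(\xi',v,\hat v)\mapsto(\Pi\xi'+X_Rv-\hat v,\ \hat\Pi\xi'+Y_R\hat v-v).$$
For an element of its kernel, $(v,\hat v)$ is the derivative of the $RR$-cycle in the direction $\xi'$. Hence $d\eta(\xi')=d\nu(\xi')=0$, and the element is zero. By dimension, the map is onto.

So suitable translates $z_j+v$, $\hat z_j+\hat v$ satisfy (6) with some $\xi'$ in place of $(K,1)$. The two components of $\xi'$ are the increment of $u$ under $LR$ and the increment of $\tau$ under $RL$. Thus $\xi'=(K_\chi,1)$.

By (2), the sequence is a true orbit. For $j\ll0$ we have $\zeta(z^\chi_j)=\zeta(z^\chi_{j+1})=D\zeta(z^\chi_j)$, so this value is $0$. ∎

## 3. Location, multipliers and uniqueness

Fix a bound $\omega_0$ on the lags and an integer $J\ge\omega_0+3$. A *passage* of lag $\chi$ and length $j\ge2J$ consists of blocks $-J,\dots,j-J-1$ of the pattern of lag $\chi$, followed by the first $n^+$ letters of $\mathcal S$.

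Let $\mathcal P_\chi$ be the affine map of its first $2J$ blocks. Put $\Phi_\chi=\tau_+\circ\mathcal P_\chi-2J$ and $\Psi_\chi=\zeta\circ H\circ\mathcal P_\chi$. By (5), the passage acts by
$$(\tau,\zeta)\mapsto\big(\Phi_\chi(\tau,\zeta)+j-T,\ D^{j-2J}\Psi_\chi(\tau,\zeta)\big). \tag{7}$$
By (1), $\partial_\tau\Phi_\chi=K_\chi/K+O(1/T)$ on bounded sets.

**Lemma 3.** For large $k$, the cyclic word $\mathcal T=\mathcal T(k,\omega)$ consists of $Q$ passages. Their lengths $k_i$ lie in $\{\lfloor k\rfloor,\lceil k\rceil\}$. Their lags $\chi_i$ lie in $\{\lfloor\omega\rfloor,\lceil\omega\rceil\}$ and have mean $\omega$.

Letter $0$ of $\mathcal T$ is letter $0$ of block $0$ in a passage of lag $\lceil\omega\rceil$. With $\tilde d=p^{-1}\bmod q$, letter $\tilde e=\tilde\ell\tilde d\bmod q$ is letter $e$ of block $\lfloor\omega\rfloor$ in a passage of lag $\lfloor\omega\rfloor$.

*Proof.* Put $\kappa=k+n^+/n$, and give letter $i$ the position $ip/Q$ modulo $q/Q=n\kappa$. A letter is $L$ exactly when its position lies in $[0,\ell\kappa+e/n+\omega)$.

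Since $p/Q=m\kappa+1/n$, advancing $i$ letters from position $t$ leads to position
$$t+(im\bmod n)\kappa+i/n.$$
So if $|t|\le\kappa-|\omega|-2$, the $n$ letters starting at $t$ form a block. Its letter $0$ is $L$ exactly when $t\ge0$, and its letter $e$ is $R$ exactly when $t\ge\omega$. Advancing $n$ letters adds $1$ to $t$, and advancing $n^+$ letters subtracts $k$.

Let $\varphi_i$ be the fractional part of $-ik$. Then position $\varphi_i-J$ leads to $\varphi_{i+1}-J$ by a passage of length $\lceil k-\varphi_i\rceil$ and lag $\lceil\omega-\varphi_i\rceil$. The $\varphi_i$ run through $0,1/Q,\dots,(Q-1)/Q$, which gives the mean. The two special letters lie in the blocks starting at $t=0$ and $t=\omega$. ∎

**Lemma 4.** Under the hypotheses of Theorem A, $\beta_\pm>0$ and $|T-k|\le C$. At the start of each passage the cycle satisfies $|\tau|\le C$ and $|\zeta|\le C\varepsilon$.

*Proof.* Let $x$ start a passage of lag $\chi$, and put $h=h_-(x)$ and $v=|h^\perp(x)|$. Let $x_j,\hat x_j$ be the points at letters $0,e$ of block $j$.

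Up to and including the first switch, these points are $y_0+hw_-$ and $y_e+h\hat w_-$, with error $O(r+r|h|+v)$. Admissibility gives
$$s(x_{-1})\ge0\ge s(x_0)\ \text{ if }\chi\ge0,\qquad s(\hat x_{\chi-1})\le0\le s(\hat x_\chi)\ \text{ if }\chi<0 .$$
In both cases $|h|\le C(r+v)$. So $x$ and $x_J$ are within $C(r+v)$ of $y_0$.

The value of $v$ at the next passage is therefore at most $C\sigma_0^k(r+v)$. Taking the maximum around the cycle gives $v\le C\sigma_0^kr$ for every passage.

It follows that the iterates of $G_+$ in a passage take $h_+$ from $O(r)$ to $1+O(r)$. The increment $\beta_++(\lambda-1)h_+$ is multiplied by $\lambda>0$ at each step, so it is always positive. It starts at $\beta_++O(r^2)$ and ends at $\beta_-+O(r^2)$. In $\mathcal N$ we have $|\beta_\pm|\ge r/C$, so $\beta_\pm>0$.

The rescaled starting points are thus bounded, and (7) gives $|T-k|\le C$. ∎

Lemma 4 and (4) prove **Theorem A**.

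**Proof of Theorem B(2).** Apply Lemma 4 to the cycles defining the shrinking points. Along a subsequence, $K\to K_*>0$, and the rescaled cycles converge to an orbit $(z_j)_{j\ge-J}$ of (6).

This orbit is admissible for the pattern of lag $\chi$. It has $\zeta(z_{-J})=0$ and, by Lemma 3, $s(z_0)=s(\hat z_\chi)=0$. Its first increment is $w_-$. Both switches occur on $s=0$, so its increments obey (1).

Hence $K_\chi=K_*$, $S_j=s(z_j)$ and $\hat S_j=s(\hat z_j)$. Admissibility gives the non-strict form of (2). ∎

For the rest of §§3–5 we assume the hypothesis of Theorem B(1), and $\omega\in[\chi_1,\chi_2]$.

**Lemma 5.** Let $T-k$ be bounded and $k$ large. Then $M_{\mathcal T}$ has a simple eigenvalue $\Lambda>0$ with
$$Q^{-1}\log\Lambda=\log K_\omega-\log K+O(1/k), \tag{8}$$
where the error bound holds in $C^1$ with respect to $(T,K)$. The other eigenvalues have modulus at most $(C\varepsilon)^Q$. If $\Lambda=1$, then $I-M_{\mathcal T^{\bar0}}$ and $I-M_{\mathcal T^{\overline{\tilde e}}}$ are invertible.

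*Proof.* We have $\lambda^{k_i-2J}=K^{-(k_i-2J)/T}$. So in the coordinates $(h_-,h^\perp)$, passage $i$ has matrix
$$\begin{pmatrix}\mu_i&b_i\\ c_i&D_i\end{pmatrix},\qquad \mu_i=K_{\chi_i}/K+O(1/k),\quad b_i=O(1),\quad c_i,D_i=O(\varepsilon).$$
All these bounds hold in $C^1$.

The equations
$$\vartheta_{i+1}=\frac{c_i+D_i\vartheta_i}{\mu_i+b_i\vartheta_i},\qquad i\in\mathbb Z/Q,$$
define a contraction on a small ball in the supremum norm, uniformly in $Q$. Their solution is $O(\varepsilon)$ in $C^1$.

At the start of passage $i$, replace the first basis vector by $(1,\vartheta_i)$. The matrices become block upper triangular, with diagonal blocks $\mu_i'=\mu_i+b_i\vartheta_i$ and $O(\varepsilon)$. Then $\Lambda=\prod\mu_i'$, and Lemma 3 gives (8). The bound on the other eigenvalues also follows.

By Lemma 3, flipping letter $0$ or $\tilde e$ changes a single passage. Its lag changes from $\chi$ to $\chi'=\chi-1$ (with the pattern shifted by one block) or to $\chi'=\chi+1$.

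Divide the product of the other $Q-1$ matrices by its upper left entry. Summing a geometric series shows that the result has the form $\left(\begin{smallmatrix}1&O(1)\\0&O(1)\end{smallmatrix}\right)$. So when $\Lambda=1$, a cyclic rearrangement of the flipped product equals
$$\begin{pmatrix}K_{\chi'}/K_\chi+O(1/k)&O(1)\\O(\varepsilon)&O(\varepsilon)\end{pmatrix}.$$
The required determinant is $1-K_{\chi'}/K_\chi+O(1/k)$, which is nonzero by Lemma 1. ∎

**Lemma 6.** For large $k$, $\mathcal N$ contains at most one $\mathcal T$-shrinking point, and any such point is regular.

*Proof.* Suppose there are two. Lemma 4 applies to both, and both have $\Lambda=1$. Write $\Delta$ for differences between them. By (8), $|\Delta K|\le C|\Delta T|/k$, so $\Delta T\ne0$. Divide all differences by $-\Delta T$.

Let $(\tau_i,\zeta_i)$ be the starting points of the passages of the defining cycles, with passage $0$ containing letter $0$. The mean value theorem applied to (7) gives
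$$\Delta\tau_{i+1}=a_i\Delta\tau_i+1+O(|\Delta\zeta_i|+1/k),\qquad C^{-1}\le a_i\le C, \tag{9}$$
$$|\Delta\zeta_{i+1}|\le C\varepsilon(1+|\Delta\tau_i|+|\Delta\zeta_i|). \tag{10}$$
Both cycles have $s=0$ at letter $0$. The derivative of this rescaled coordinate with respect to $\tau_0$ is $s(w_0)+O(1/k)$, and $s(w_0)=S_1<0$. Hence
$$|\Delta\tau_0|\le C(|\Delta\zeta_0|+1/k). \tag{11}$$

We claim that $|\Delta\zeta_i|\le(1+|\Delta\tau_i|)/k$ for all $i$. If this failed for every $i$, then (10) would make $|\Delta\zeta_i|$ decrease strictly all around the cycle. So it holds for some $i$. If it holds at $i$, then (9) gives $1+|\Delta\tau_i|\le C(1+|\Delta\tau_{i+1}|)$, and (10) gives it at $i+1$. This proves the claim.

Now (11) and (9) give
$$\Delta\tau_0=O(1/k),\qquad \Delta\tau_{i+1}=(a_i+O(1/k))\Delta\tau_i+1+O(1/k).$$
By induction, $\Delta\tau_i\ge\frac12$ for all $i\ge1$. This contradicts $\Delta\tau_Q=\Delta\tau_0$.

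For regularity, Lemma 5 gives the spectral condition. Let $(\tilde y_i)$ be the $\mathcal T^{\bar0}$-cycle. Suppose $s(\tilde y_0)$ and $s(\tilde y_{\tilde e})$ both have zero derivative in some nonzero parameter direction.

To first order in that direction, both $(\tilde y_i)$ and $(\tilde y_{i+\tilde d})$ remain $\mathcal T$-cycles. So $M_{\mathcal T}$ fixes the nonzero vector $\tilde y_{\tilde d}-\tilde y_0$ to first order, and $\Lambda$ has zero derivative. The preceding argument, with derivatives in place of differences, gives the same contradiction. ∎

## 4. The invariant circle

### Step 1: the limit curve

Let $\gamma^\infty(\tau)$ be the curve that has coordinates $(\tau,0)$ for $\tau\ll0$ and on which the limit map acts by $\tau\mapsto\tau+1$. Let $\hat\gamma^\infty$ be its image under the first half of (6).

For $K=(1-v)K_\chi+vK_{\chi+1}\in\mathcal I$, with $0\le v<1$, we claim there are $\alpha$ and $\hat\alpha=\alpha+\chi+v$ such that
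$$\operatorname{sgn}s(\gamma^\infty(\tau))=\operatorname{sgn}(\alpha-\tau),\qquad \operatorname{sgn}s(\hat\gamma^\infty(\tau))=\operatorname{sgn}(\tau-\hat\alpha). \tag{12}$$

Using Lemma 2, put
$$z_j'=(1-v)z_j^\chi+vz_j^{\chi+1},\qquad z_j''=(1-v)z_j^\chi+vz_{j+1}^{\chi+1}.$$
When $v=0$, only $z^\chi$ is needed. A point on $s=0$ may be given either letter. Therefore:

- $(z_j^\chi)$, $(z_j^{\chi+1})$ and $(z_{j+1}^{\chi+1})$ are all admissible for the pattern of lag $\chi+1$;
- $(z_j^\chi)$, $(z_{j+1}^\chi)$ and $(z_{j+1}^{\chi+1})$ are all admissible for the pattern of lag $\chi$.

For a fixed pattern, (6) is jointly affine in $(z,K)$. So the limit map sends the segments $[z_j',z_j'']$ and $[z_j'',z_{j+1}']$ affinely onto their successors. For $j\ll0$ they lie in $\zeta=0$ and have $\tau$-lengths $v$ and $1-v$. Hence they make up $\gamma^\infty$.

The signs at the vertices, read from (2), give (12). The zeros correspond to $z_0'$ and $z_\chi''$.

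This description also shows that $\alpha$, $\hat\alpha$ and $\gamma^\infty(\tau)-\tau Kw_+$ are bounded, uniformly for $K\in\mathcal I$ and $\tau\ge0$.

### Step 2: the true return map

We choose, in this order, a large $J$, a small $\delta_1$, a small compact interval $\mathcal I'$ containing $\mathcal I$ in its interior, and a large $T_0$. Let $K\in\mathcal I'$ and $T\ge T_0$. Define the box
$$\mathcal B=\{-J\le\tau\le1-J,\ |\zeta|\le\delta_1\}.$$
Near $\mathcal B$ we have $f^n=G_-$.

Let $x\in\mathcal B$. By Step 1 and continuity, $f^{2Jn}x$ has $\tau_+=J+O(1)$ and lies within $O(\beta)$ of $y_0+\mathbb Rw_+$. By transverse contraction, its $G_+$-iterates with $\tau_+\le T$ equal $y_0+h_+w_++O(\beta)$. These constants do not depend on $J$.

After $i<n$ further letters of $\mathcal S$, such a point has
$$s=(1-h_+)t_i+h_+t_{i+d}+O(\beta).$$
The numbers $t_i,t_{i+d}$ lie weakly on the side $\mathcal S_i$ and are not both zero. Also
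$$\min(h_+,1-h_+)\ge C^{-1}\beta\min(\tau_+,T-\tau_+).$$
So for large $J$, the map $f$ follows $\mathcal S$ and avoids $s=0$ in every such block that starts with $J/2\le\tau_+\le T-J/2$.

Put $\Phi=\tau_+\circ f^{2Jn}-2J$ and $\Psi=\zeta\circ H\circ f^{2Jn}$. We have shown that the true iterate $f^{jn+n^+}$ acts on $\mathcal B$ by
$$(\tau,\zeta)\mapsto(\Phi+j-T,\ D^{j-2J}\Psi), \tag{13}$$
provided $j\ge2J$ and $\Phi+j-T\le-J/2$. The functions $\Phi,\Psi$ are Lipschitz in $(\tau,\zeta,1/T,K)$.

### Step 3: graphs

Let $\mathcal G$ be the set of Lipschitz maps $\phi:[-J,1-J]\to\mathbb R^{N-1}$ such that
$$\phi(1-J)=D\phi(-J),\qquad \|\phi\|_\infty\le\delta_1,\qquad\operatorname{Lip}\phi\le\delta_1,\qquad\operatorname{Var}\phi'\le1 .$$
It is complete in the supremum norm. For $\tau\in[-J,1-J]$ and integers $j$, put
$$\gamma(\tau+j)=f^{jn}(\tau,\phi(\tau))\quad(j\ge0),$$
$$F(\tau+j)=\Phi(\tau,\phi(\tau))+j,\qquad Z(\tau+j)=D^{j-2J}\Psi(\tau,\phi(\tau))\quad(j\ge2J\text{ for }Z).$$
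The endpoint condition on $\phi$ makes these functions continuous.

On $[-J,J+1]$, the curves $\gamma$ and $f^e\circ\gamma$ still satisfy (12), with perturbed zeros $\alpha,\hat\alpha$. Away from the limiting zeros this follows from uniform closeness.

Near a limiting zero, the limit orbit has met $s=0$ at most once before, so at most two affine branches are active. These are the branches that give the one-sided slopes of the piecewise affine function in (12). Both slopes are nonzero and have the same sign. They change by only $O(\delta_1+1/T)$, so there is still a unique transversal zero.

Compactness of $\mathcal I$ makes this argument uniform. It also shows that $\alpha,\hat\alpha$ are Lipschitz in $(\phi,1/T,K)$.

The orbit through $\gamma(\tau)$ therefore follows a shift of the pattern of lag
$$\chi(\tau)=\lceil\hat\alpha-\tau\rceil-\lceil\alpha-\tau\rceil .$$
This function has period $1$ and mean $\hat\alpha-\alpha$, and takes only the values $\lfloor\hat\alpha-\alpha\rfloor$ and $\lceil\hat\alpha-\alpha\rceil$. By (1),
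$$F'(\tau)=K_{\chi(\tau)}/K+O(\operatorname{Lip}\phi+1/T)\quad\text{a.e.} \tag{14}$$
At most three smooth branches occur per period, so $F'$ has uniformly bounded variation per period.

Take $\phi=0$ and $T=\infty$, and integrate (14) over a period. This shows that $K$ is the *linear* interpolation of $\chi\mapsto K_\chi$ at $\hat\alpha-\alpha$. By Lemma 1, this interpolation is strictly monotone on $[\chi_1-1,\chi_2+1]$. So in the limit $\hat\alpha-\alpha=\Omega(K)$, where $\Omega$ is bi-Lipschitz on $\mathcal I'$ and maps $\mathcal I$ onto $[\chi_1,\chi_2]$.

### Step 4: the graph transform

One of $K_{\chi_1-1},K_{\chi_2+1}$ may be nonpositive, so $F$ need not be increasing. We correct it in a way that has no effect when $\hat\alpha-\alpha\in[\chi_1,\chi_2]$.

The periodic set $\mathcal E=\{\tau:\chi(\tau)\notin[\chi_1,\chi_2]\}$ has density $\delta_2=\operatorname{dist}(\hat\alpha-\alpha,[\chi_1,\chi_2])$. Our choices make $\delta_2$ as small as we wish. Put
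$$\tilde F(\tau)=F(\tau)+C_*\int_0^\tau(\mathbf 1_{\mathcal E}-\delta_2),\qquad g=\tilde F-T,$$
where $C_*$ is a constant that is large compared with all the relevant $|K_\chi|/K$.

By (14), $C^{-1}\le g'\le C$. Also $g(\tau+1)=g(\tau)+1$, $g(\tau)=\tau-T+O(1)$, and $g'$ has uniformly bounded variation per period. In the supremum norm, $\tilde F$ is Lipschitz in $(\phi,1/T,K)$.

Define $\mathcal L\phi=Z\circ g^{-1}$ on $[-J,1-J]$. It satisfies the endpoint condition, because $Z(\tau+1)=DZ(\tau)$. The argument of $Z$ is $T+O(1)$, and the corresponding powers of $D$ and their parameter derivatives are $O(\varepsilon)$. Hence the norm and Lipschitz constant of $\mathcal L\phi$, and the variation of its derivative, are $O(\varepsilon)$. For $|T-T_1|\le1$ we also get
$$\|\mathcal L_{T,K}\phi-\mathcal L_{T_1,K_1}\phi_1\|_\infty\le C\varepsilon\big(\|\phi-\phi_1\|_\infty+|T-T_1|+|K-K_1|\big).$$

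So $\mathcal L$ has a unique fixed point $\phi$. Both $\phi$ and its local Lipschitz constant in $(T,K)$ are $O(\varepsilon)$. From now on we use this $\phi$. Then
$$\hat\alpha-\alpha=\Omega(K)+O(1/T), \tag{15}$$
and
$$\tilde F,\ \alpha,\ \hat\alpha\ \text{ have Lipschitz constants }O(1)\text{ in }K\text{ and }O(T^{-2})\text{ in }T. \tag{16}$$

Define
$$\mathcal W=\{T\ge T_0,\ K\in\mathcal I':\ \chi_1\le\hat\alpha-\alpha\le\chi_2\}.$$
By (15), it contains the wedge stated in Theorem C. On $\mathcal W$ we have $\tilde F=F$.

### Step 5: proof of Theorem C(1)

Let $\xi\in\mathcal W$ and $E(\tau)=\tau+1$. By construction, $f^n\circ\gamma=\gamma\circ E$. By (13) and $\mathcal L\phi=\phi$, we have $f^{n^+}(\gamma(\tau))=\gamma(g(\tau))$ when $g(\tau)\in[-J,1-J]$. Applying $f^n$ extends this to all $g(\tau)\ge-J$.

Put
$$U=E^{n^+}g^{-n},\qquad V=E^{m^+}g^{-m}.$$
Since $m^+n-mn^+=1$, we obtain
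$$\gamma\circ U=\gamma,\qquad \gamma\circ V=f\circ\gamma,\qquad E=V^nU^{-m},\qquad g=V^{n^+}U^{-m^+}.$$
So $\gamma$ descends to the circle $\mathbb R/U$, on which $V$ is an orientation-preserving homeomorphism. If $g$ has translation number $-k$, then $k=T+O(1)$, and $V$ has rotation number
$$\rho(k)=\frac mn+\frac1{n(kn+n^+)}.$$
This gives the stated asymptotic formula.

*Crossings.* The forward orbits of $[-J,1-J)$ cover the circle. They divide into excursions from this interval back to itself. By Steps 2 and 3, $s\circ\gamma$ vanishes during an excursion only at $\alpha$ and $V^e\hat\alpha$.

The second zero is represented by $\alpha'=E^{\ell^+}g^{-\ell}\hat\alpha=\alpha+\ell T+O(1)$, while $U\alpha=\alpha+nT+O(1)$. By (12), $s\circ\gamma$ is negative on $(\alpha,\alpha')$ and positive on $(\alpha',U\alpha)$.

*Injectivity.* Suppose $\gamma(\tau)=\gamma(\tau')$. After applying powers of $E$ and $U$, we may assume $\tau\in[\alpha-1,\alpha)$. Then $s(\gamma(\tau'))>0\ge s(\gamma(\tau'+1))$. So, modulo $U$, also $\tau'\in[\alpha-1,\alpha)$.

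For an integer $j$ near $T/2$ we have $\tau_+(\gamma(\tau+j))=F(\tau)+j$, and likewise for $\tau'$. Hence $F(\tau)=F(\tau')$, and $\tau=\tau'$. Thus $\mathcal C=\gamma(\mathbb R/U)$ is a Jordan curve.

*Stability.* Let $(\tau,\zeta)\in\mathcal B$, and choose $j$ so that its image $(\tau',\zeta')$ under (13) lies in $\mathcal B$. Put $v=|\zeta-\phi(\tau)|$. Then
$$|\tau'-g(\tau+j)|\le Cv,\qquad |\zeta'-Z(\tau+j)|\le C\varepsilon v.$$
Since $\phi(\tau')=Z(g^{-1}\tau')$, it follows that $|\zeta'-\phi(\tau')|\le C\varepsilon v$.

Every point near $\mathcal C$ enters $\mathcal B$ near the graph within a bounded time, and the return times are bounded. So $\mathcal C$ is asymptotically stable. ∎

## 5. Shrinking points and tongues

### Itineraries

Let $k=P/Q$, and suppose $g^Q(\tau)=\tau-P$. List the orbit of $\tau$ under $E^{\pm1}$ and $g^{\pm1}$ in increasing order as $(\pi_i)_{i\in\mathbb Z}$, with $\pi_0$ the first point $\ge\alpha$. Then $E,g,U,V$ shift the index by $Q,-P,q,p$ respectively.

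Suppose also that $\xi\in\mathcal W$, and let $\pi_{Q\omega}$ be the first point $\ge\hat\alpha$. Then $\omega\in[\chi_1,\chi_2]$. The first point $\ge\alpha'$ has index $Q\omega+Q\ell^++P\ell=\tilde\ell$. So the orbit of $\gamma(\pi_0)$ is an admissible $\mathcal T$-cycle $(\tilde y_i)$, where $\mathcal T=\mathcal T(k,\omega)$.

If this orbit contains both $\alpha$ and $\alpha'$, it meets $s=0$ exactly at indices $0$ and $\tilde e$. Then $(\tilde y_{i+\tilde d})$ is a second $\mathcal T$-cycle, so $\Lambda=1$. Lemma 5 gives the two determinant conditions, and $s(\operatorname{adj}(I-A_L)B)\ne0$ by continuity. Hence:

> $(*)$ If $\xi\in\mathcal W$ and $\alpha,\alpha'$ lie on one periodic orbit, then $\xi$ is a $\mathcal T(k,\omega)$-shrinking point, where $\hat\alpha=\pi_{Q\omega}$.

### Proof of Theorem B(1)

Fix $k$ and $\omega$. By (16), the map $\tau\mapsto g(\tau+\alpha)-\alpha$ decreases strictly with $T$. So for each $K\in\mathcal I'$ there is a unique $T(K)=k+O(1)$ with $g^Q(\alpha)=\alpha-P$, and $T(K)$ is continuous.

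Along this curve, $\pi_0=\alpha$. The number $\pi_{Q\omega}-\alpha$ varies continuously and stays in $[\chi_1,\chi_2]$. By (15), $\hat\alpha-\alpha$ is below $\chi_1$ at one end of $\mathcal I'$ and above $\chi_2$ at the other. Hence $\hat\alpha=\pi_{Q\omega}$ at some point of the curve.

That point lies in $\mathcal W$, so $(*)$ shows it is a $\mathcal T(k,\omega)$-shrinking point. Lemma 6 gives uniqueness and regularity. Equation (8) with $\Lambda=1$ gives the angle, and Theorem A gives the radius. ∎

### Proof of Theorem C(2) and C(3)

We use two standard facts about circle homeomorphisms.

- In a continuous, strictly ordered family of lifts, the translation number is continuous and monotone, and takes each irrational value at most once [10, §11.1].
- A bi-Lipschitz circle homeomorphism with irrational rotation number and with $\log g'$ of bounded variation is conjugate to a rotation (Denjoy's theorem; see [9, Chapter VI]).

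By (16), $g$ decreases strictly with $T$. So the values of $T$ with translation number $-k$ form an interval $[T_k^-(K),T_k^+(K)]$, which is a point when $k$ is irrational. Also $g_{T',K'}\le g_{T,K}$ whenever $T'\ge T+C|K-K'|$. This makes both endpoints Lipschitz in $K$.

For irrational $k$, Denjoy's theorem shows that the orbits of $\langle E,g\rangle=\langle U,V\rangle$ are dense. So $f|_{\mathcal C}$ is conjugate to a rotation. ∎

### Proof of Theorem C(4)

Let $\xi\in\mathcal W$ lie in the tongue of $k=P/Q$. By strict monotonicity in $T$, the width is zero exactly when $g^Q+P$ is the identity, that is, when all points of $\mathcal C$ are periodic.

We use two observations.

(a) A connected set of periodic points that meets $\mathcal C$ lies in $\mathcal C$. Indeed, every periodic point sufficiently near the attractor $\mathcal C$ belongs to it.

(b) If a nontrivial arc of $\mathcal C$ has both ends on one periodic orbit, then its iterates cover $\mathcal C$.

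At a shrinking point of Theorem B(1), the segment $[\tilde y_0,\tilde y_{\tilde d}]$ consists of periodic points. By (a) and (b), all points of $\mathcal C$ are periodic, so the width is zero. Different $\omega$ give different parameters, since $\hat\alpha=\pi_{Q\omega}$.

Now suppose $\xi$ is not one of these points. We claim that *no two distinct periodic points of $\mathcal C$ start admissible cycles with the same word of length $q$*.

Suppose two do. The set of all starting points for that word is closed and convex. By (a) it lies in $\mathcal C$, so it is a segment. The orbit of each endpoint meets $s=0$, since otherwise the segment could be extended.

If the endpoints lie on different orbits, then $\alpha$ and $\alpha'$ are both periodic. If they lie on one orbit, (b) gives the same conclusion. By $(*)$, the orbits of $\alpha$ and $\alpha'$ are distinct.

Let $\mathcal T$ be the word of the orbit of $\alpha$. In the union of the two orbits, the right neighbour of $\alpha$ starts a $\mathcal T$-cycle and the left neighbour starts a $\mathcal T^{\bar0}$-cycle. The point $\alpha$ starts both. So $M_{\mathcal T}$ and $M_{\mathcal T^{\bar0}}$ both have eigenvalue $1$, contradicting Lemma 5. This proves the claim.

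In particular $\mathcal C$ has finitely many periodic points, so the width is positive.

Take an open gap between neighbouring points of a periodic orbit. Its first $q$ iterates are disjoint, so preimages of $\alpha$ and $\alpha'$ under these iterates cut it into at most three arcs. Each closed arc has a common admissible word, so it contains at most one periodic point. The outer arcs contain the endpoints. Hence there are at most two periodic orbits. If the chosen orbit meets $s=0$, there are at most two arcs and no second orbit.

Finally, let $T_k^-<T<T_k^+$. Then $g^Q+P-\mathrm{id}$ takes both signs. So there are exactly two periodic orbits, neither meets $s=0$, and one of them attracts within $\mathcal C$.

For that orbit, $\Lambda=1$ would give a segment of cycles, contrary to (a) and the claim. If $\Lambda>1$, its local unstable line would lie in the stable invariant set $\mathcal C$, and the orbit would repel within $\mathcal C$. So $0<\Lambda<1$, and the orbit is attracting in $\mathbb R^N$ by Lemma 5. ∎

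## 6. Simpson's main example

The main example of [1, §2.3] is the regular $\mathcal F[2,2,5]$-shrinking point
$$A_L=\begin{pmatrix}0&1&0\\1&0&1\\1/5&0&0\end{pmatrix},\qquad A_R=\begin{pmatrix}-2&1&0\\0&0&1\\2&0&0\end{pmatrix},\qquad B=\begin{pmatrix}1\\0\\0\end{pmatrix}.$$
It is unfolded by varying the entries $1/5$ and $-2$. Here $d=3$, $e=1$, and
$$y_0,\dots,y_4=(0,-1,2),\ (0,2,0),\ (3,0,0),\ (-5,0,6),\ (1,1,-1).$$

**Proposition.** Every $\chi\le-1$ passes the test. For $\chi=1$ we have $K_1>0$, but even the non-strict form of (2) fails.

*Proof.* We have $X_L=A_L$, $X_R=A_R$, $w_-=(-3,-1,2)$, $w_+=(-5,1,4)$ and $u=\frac1{33}(-9,20,-8)$. Also
$$Y_RX_R=\begin{pmatrix}10&-4&0\\-\frac65&\frac45&-\frac25\\-8&4&0\end{pmatrix},\qquad M_{\mathcal S}=\begin{pmatrix}\frac15&-4&0\\-\frac9{25}&\frac45&-\frac25\\0&4&0\end{pmatrix}.$$
The characteristic polynomial of $M_{\mathcal S}$ is $(x-1)(x^2+\frac8{25})$.

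Let $\chi\le-1$. It suffices to show that $K_\chi>0$ and $s(w_j)<0<s(\hat w_j)$ for all $j$. The inequalities are clear for $j\le\chi$.

Consider the cone of positive multiples of $(-1,v,v')$ with $0.07\le v\le0.1$ and $0.76\le v'\le0.81$. It contains $w_{\chi+1}=(-26,2,20)$. It is preserved by $Y_RX_R$, which acts by
$$(v,v')\mapsto\Big(\frac{6+4v-2v'}{50+20v},\ \frac{8+4v}{10+4v}\Big)\in[0.089,0.095]\times[0.805,0.808].$$
On this cone $s<0<s\circ X_R$. This settles all $j<0$.

Rescale so that $w_0=(-1,v,v')$. Then $u(w_0)>0.11$, so $K_\chi>0$. For $j\ge0$:

- the sequence $-s(w_j)$ begins with $1$ and a number in $[0.48,0.6]$, and tends to $5u(w_0)>0.55$;
- the sequence $s(\hat w_j)$ begins with $v$ and a number in $[0.092,0.136]$, and tends to $u(w_0)>0.11$.

In each case the first two terms lie strictly between $0$ and twice the limit. The deviation from the limit is multiplied by $-8/25$ every two steps. So all terms are positive.

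For $\chi=1$, we have $\hat w_0=A_Lw_-=(-1,-1,-\frac35)$ and $w_1=(-\frac65,\frac2{25},-\frac25)$. Hence $K_1=26/55>0$, but $\hat S_0=1$ has the wrong sign. ∎

Theorems B(1) and C therefore hold in this example for every finite interval of negative lags. For instance, $K_{-1}=38/11$ and $K_{-2}=1180/33$. Theorem B(2) shows that the candidates of lag $1$ are not shrinking points for large $k$, which confirms the numerical observation in [1].
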